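\documentclass[11pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}

\title[Fourfolds homeomorphic to a Hilbert square]{On projective fourfolds homeomorphic to the Hilbert square of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso and Peternell proved that a smooth projective fourfold with the oriented homeomorphism type of the Hilbert square of a K3 surface is minimal, has geometric genus one, and is either hyperk\"ahler or of numerical Kodaira dimension two. We give a short proof which uses no extremal contractions, no Chern class inequality and no decomposition theorem. We also revisit their two theorems on the topology of Ricci-flat manifolds and remove a parity assumption from one of them.
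\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$, and complex manifolds carry their classical topology and their complex orientation. We use the following terminology of Oguiso and Peternell \cite{OP20}.

\begin{definition}
An {\it o-homeomorphism} of compact complex manifolds is a homeomorphism respecting the orientations.
\end{definition}

\begin{problem}\label{prob}
How much of the geometry of a projective manifold is determined by its o-homeomorphism type?
\end{problem}

For projective space, everything is determined (Hirzebruch--Kodaira \cite{HK57}, Yau \cite{Ya77}). For a K3 surface, not even the Kodaira dimension is: Kodaira \cite{Ko70} constructed properly elliptic surfaces of the same oriented homotopy type, and these are o-homeomorphic to a K3 surface by Freedman \cite{Fr82}.

This note is about the four-dimensional analogue. A simply connected compact K\"ahler manifold is {\it hyperk\"ahler} if its space of holomorphic $2$-forms is spanned by a nowhere degenerate form. The basic example in dimension $4$ is the Hilbert square $S^{[2]}$ of a K3 surface $S$. If $K_Y$ is nef, $\nu(Y)$ denotes the largest $k$ with $K_Y^k\neq 0$ in $H^{2k}(Y,\Q)$. Our main purpose is a simple proof of the classification theorem \cite[Theorem 1.10]{OP20}.

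\begin{theorem}[Oguiso--Peternell]\label{main}
Let $X$ be a hyperk\"ahler deformation of $S^{[2]}$. Every smooth projective $4$-fold $Y$ o-homeomorphic to $X$ has the following properties.
\begin{enumerate}
\item $h^0(Y,K_Y)=1$, so that $\kappa(Y)\ge 0$.
\item $K_Y$ is nef and $\nu(Y)\in\{0,2\}$, so that $Y$ is not of general type.
\item $Y$ is hyperk\"ahler whenever $\nu(Y)=0$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in \cite[Section 8]{OP20}. Its core is the nefness of $K_Y$. This is obtained by running a minimal model program, identifying each step through the structure theorems of Kawamata \cite{Ka89}, Ando \cite{An85} and Takagi \cite{Ta99} for contractions of smooth $4$-folds, and reaching a contradiction at the last step. General type is then excluded by a computation of Chern numbers and Miyaoka's inequality \cite{Mi87}, and (3) is deduced from the Beauville--Bogomolov decomposition.

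We use none of these results, nor the cone and contraction theorems. Instead we work with a holomorphic $2$-form $\sigma$ on $Y$, which is supplied by the Hodge index theorem. As $K_Y$ is even, a $K_Y$-negative rational curve moves with at least three parameters, and one of least degree sweeps out a divisor. The cohomology ring forces $\sigma$ to be non-zero on this divisor. The curves must then be the integral curves of the kernel of $\sigma$, and these depend on two parameters only. So $K_Y$ is nef, and one line of Riemann--Roch determines $\nu(Y)$. The proof is given in Section \ref{sHK}.

The individual techniques are classical. The evenness of $K_Y$ and the isomorphism ${\rm Sym}^2H^2\simeq H^4$ are already essential in \cite{OP20}, and we pass from $K_Y^4=0$ to $\nu(Y)\in\{0,2\}$ as is done there. A comparison of signatures like ours appears, for two hyperk\"ahler manifolds, in \cite[Section 2.1]{OG08}. The count of parameters is that of Ionescu and Wi\'sniewski \cite{Io86,Wi91}. That rational curves follow the kernel of a $2$-form is familiar from symplectic geometry, see e.g.\ \cite{AV15}. In that setting the form is automatically non-zero on a divisor, whereas our $\sigma$ degenerates along the divisor in question. Our use of Riemann--Roch goes back to \cite{HK57}.

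In Section \ref{sRF} we treat the two companion results on Ricci-flat manifolds, whose original proofs are already short. The first is \cite[Theorem 1.4]{OP20}.

\begin{theorem}[Oguiso--Peternell]\label{fano}
Let $X$ be a Fano manifold of dimension $n$. Suppose that $n=4$, or that $n\ge 6$ is even and $b_2(X)=1$. Then no compact K\"ahler manifold $Y$ with $c_1(Y)=0$ in $H^2(Y,\R)$ is o-homeomorphic to $X$.
\end{theorem}

Both \cite{OP20} and the recent extension by Li \cite{Li26} rely on the decomposition theorem, hence on the solution of the Calabi conjecture. For $n=4$ we replace it by Serre duality. For $n\ge 6$ we have nothing simpler than the argument of \cite{OP20}, which we recall.

\begin{theorem}\label{flat}
Let $X$ be a hyperk\"ahler manifold of dimension $2n\ge4$, and let $Y$ be a compact K\"ahler manifold o-homeomorphic to $X$ with $c_1(Y)=0$ in $H^2(Y,\R)$. Then $Y$ is hyperk\"ahler, and in particular not Calabi--Yau.
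\end{theorem}

Here a {\it Calabi--Yau} manifold is simply connected, has trivial canonical bundle, and has no holomorphic forms of intermediate degree. In \cite[Theorem 1.9]{OP20}, Calabi--Yau manifolds are excluded for all $n\geq 2$, and $Y$ is shown to be hyperk\"ahler when $n$ is even.

\section{Preliminaries}

We list the standard results that we quote, beginning with differential topology. An o-homeomorphism $Y\to X$ identifies the cohomology rings and the intersection numbers of $X$ and $Y$, and we make this identification throughout. It preserves the Stiefel--Whitney class $w_2=c_1 \bmod 2$ (Wu, see \cite[\S 11]{MS74}) and the rational Pontrjagin classes (Novikov \cite{No65}). Now ${\rm td}=e^{c_1/2}\hat A$, where $\hat A$ is a polynomial in the Pontrjagin classes. Therefore Hirzebruch--Riemann--Roch gives
\begin{equation}\label{RR}
\chi(\sO_Y)=\int_X e^{(K_X-K_Y)/2}\,{\rm td}(X).
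\end{equation}

Next come the invariants of the Hilbert square, due to Beauville, Fujiki, Verbitsky and others. They are collected in \cite[Sections 2 and 3]{OG08}; see also \cite{Be83}, and \cite{EGL01} for (3).

\begin{theorem}\label{hilb}
Let $X$ be a hyperk\"ahler deformation of $S^{[2]}$.
\begin{enumerate}
\item $b_3(X)=0$, and the cup product ${\rm Sym}^2H^2(X,\C)\to H^4(X,\C)$ is bijective. In particular, the product of two non-zero classes of degree $2$ is non-zero.
\item There is a quadratic form $q$ of signature $(3,20)$ on $H^2(X,\R)\simeq\R^{23}$ with $x^4=3q(x)^2$. In polarized form,
\begin{equation}\label{fujiki}
xyzw=q(x,y)q(z,w)+q(x,z)q(y,w)+q(x,w)q(y,z).
\end{equation}
\item $\chi(\sO_X)=3$, and $c_2(X)\,x^2=30\,q(x)$ for all $x\in H^2(X,\R)$.
\end{enumerate}
\end{theorem}

Finally we recall three basic facts on rational curves, which go back to Mori. See \cite[Theorem 1.13]{KM98} for (1), \cite[Sections II.1 and II.2]{Kol96} for (2), and \cite[Proposition 3.2]{De01} for (3).

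\begin{theorem}\label{mori}
Let $Y$ be a smooth projective $n$-fold.
\begin{enumerate}
\item If $K_Y$ is not nef, then $K_Y\cdot C<0$ for some rational curve $C$.
\item Every rational curve $C\subset Y$ belongs to a family $(C_v)_{v\in V}$ of rational curves, where $V$ is an irreducible variety with
$$\dim V\ge -K_Y\cdot C+n-3$$
and each curve occurs for only finitely many $v$. The family is given by a $\PP^1$-bundle $U\to V$ and a morphism $e:U\to Y$ mapping each fibre $U_v$ birationally onto $C_v$.
\item {\rm (Bend and break.)} If infinitely many $C_v$ pass through two fixed distinct points, then $C$ is numerically equivalent to a sum of two or more rational curves, not necessarily distinct.
\end{enumerate}
\end{theorem}

\section{Hyperk\"ahler Fourfolds: Proof of Theorem \ref{main}}\label{sHK}

Let $X$ and $Y$ be as in Theorem \ref{main} and put $K=K_Y$. Then $Y$ is simply connected, and Theorem \ref{hilb} (1) and (2) hold in the cohomology of $Y$. Since $w_2(Y)=w_2(X)=0$, the degree of $K$ on every curve is even.

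\begin{lemma}\label{hodge}
Every ample class $h$ on $Y$ satisfies $q(h)>0$. Moreover $H^{2,0}(Y)=\C\sigma$ and $H^{4,0}(Y)=\C\sigma^2$ for a $2$-form $\sigma$ with $\sigma^2\ne0$, and $\chi(\sO_Y)=3$.
\end{lemma}

\begin{proof}
As $h^4>0$, we have $q(h)\neq0$. By (\ref{fujiki}),
$$h^2(th+x)^2=q(h)\bigl(3q(th)+q(x)\bigr)\qquad\text{whenever } q(h,x)=0.$$
So the quadratic form $y\mapsto h^2y^2$ on $H^2(Y,\R)$ has signature $(3,20)$ if $q(h)>0$, and $(20,3)$ if $q(h)<0$. By the Hodge index theorem, its number of positive squares is the odd number $2h^{2,0}(Y)+1$. Hence $q(h)>0$ and $h^{2,0}(Y)=1$.

The isomorphism ${\rm Sym}^2H^2(Y,\C)\simeq H^4(Y,\C)$ respects Hodge types, so the square of a generator $\sigma$ of $H^{2,0}(Y)$ is a basis of $H^{4,0}(Y)$. As $b_1(Y)=b_3(Y)=0$, we get $\chi(\sO_Y)=3$.
\end{proof}

This proves Theorem \ref{main} (1). Let $D\in|K|$ be the divisor of zeros of $\sigma^2$.

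\begin{proposition}\label{nef}
$K$ is nef.
\end{proposition}

\begin{proof}
Suppose not. Among the rational curves $C$ with $K\cdot C<0$, choose one of least degree with respect to an ample divisor, and take $V$, $U$ and $e$ as in Theorem \ref{mori} (2). Since $K\cdot C$ is even,
$$\dim V\ge -K\cdot C+1\ge3.$$
Let $E$ be the closure of $e(U)$. It is irreducible, and it lies in the support of $D$ because $D\cdot C_v<0$ for all $v$. Thus $\dim E\le 3$.

\smallskip
{\it Step 1: $E$ is a divisor.} If $C$ were numerically a sum of two or more rational curves, one of them would be $K$-negative and of smaller degree. By bend and break, only finitely many $C_v$ therefore pass through two distinct points. So the map $U\times_VU\to E\times E$, whose image is not contained in the diagonal, has finite fibres away from the diagonal. Hence $2\dim E\ge\dim V+2\ge5$, and $\dim E=3$.

\smallskip
{\it Step 2: $\sigma$ defines a line field on $E$.} The classes $[\sigma]$ and $[E]$ are non-zero, so $[\sigma]\cdot[E]\ne0$ by Theorem \ref{hilb} (1). By Poincar\'e duality, $\int_E\sigma\wedge\alpha\neq0$ for some closed $4$-form $\alpha$ on $Y$. Thus $\sigma$ restricts to a nowhere zero $2$-form on a smooth dense Zariski open subset $E^\circ\subset E$. A non-zero alternating form on a $3$-dimensional space has a $1$-dimensional kernel. So the kernel of $\sigma|_{E^\circ}$ is a line subbundle $F\subset T_{E^\circ}$.

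\smallskip
{\it Step 3: the curves are tangent to $F$.} Shrinking $V$, we may assume that $V$ and $U$ are smooth. By generic smoothness, $e$ restricts to a submersion $U^\circ\to E^\circ$ on a dense open subset $U^\circ\subset U$. Contraction with $e^*\sigma$ gives a homomorphism
$$\sO_{\PP^1}(2)\simeq T_{U_v}\longrightarrow\Omega^1_U|_{U_v}\simeq\sO_{\PP^1}(-2)\oplus\sO_{\PP^1}^{\oplus\dim V},$$
which is zero for degree reasons. In other words, $\sigma(de(\xi),de(\eta))=0$ for all $\xi\in T_uU_v$ and $\eta\in T_uU$. If $u\in U^\circ$, then $de(\eta)$ runs through all of $T_{e(u)}E^\circ$, and therefore $de(\xi)\in F$.

\smallskip
Now fix $y\in e(U^\circ)$. Since $\dim U\ge4>\dim E$, the set $e^{-1}(y)\cap U^\circ$ is infinite. It meets each $U_v$ in finitely many points, so it meets infinitely many $U_v$. By Step 3, each of the corresponding curves $C_v$ contains the germ of the unique integral curve of $F$ through $y$. Being irreducible, these curves all coincide. This is a contradiction, as each curve occurs for only finitely many $v$.
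\end{proof}

\begin{lemma}\label{iso}
$q(K)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{hodge}, formula (\ref{RR}) with $K_X=0$, and Theorem \ref{hilb},
$$3=\int_Xe^{-K/2}\,{\rm td}(X)=3+\frac{c_2(X)K^2}{96}+\frac{K^4}{384}=3+\frac{q(K)\,(q(K)+40)}{128}.$$
The nef class $K$ is a limit of ample classes, so $q(K)\ge0$ by Lemma \ref{hodge}. Hence $q(K)=0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main} (2) and (3).}
By (\ref{fujiki}) and Lemma \ref{iso}, we have $K^3x=3q(K)q(K,x)=0$ for all $x\in H^2(Y,\R)$, so $K^3=0$. In particular the nef divisor $K$ is not big. If $K\ne0$ in $H^2(Y,\Q)$, then $K^2\ne0$ by Theorem \ref{hilb} (1), and $\nu(Y)=2$. Otherwise $\nu(Y)=0$, and the effective divisor $D$ is numerically trivial, hence zero. Then the generator $\sigma$ of $H^{2,0}(Y)$ is nowhere degenerate. As $Y$ is simply connected, it is hyperk\"ahler by definition. \qed

\begin{remark}
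In case (3), $Y$ is even deformation equivalent to $S^{[2]}$, by the solution of O'Grady's conjecture due to Debarre, Huybrechts, Macr\`i and Voisin \cite{DHMV24}. Our argument does not decide whether $\nu(Y)=2$ occurs, a question raised in \cite{OP20}.
\end{remark}

\section{Ricci-flat Manifolds: Proof of Theorems \ref{fano} and \ref{flat}}\label{sRF}

In both theorems $X$ is simply connected (for Fano manifolds see \cite{De01}). So $Y$ is simply connected too, and $K_Y$ is trivial. The decomposition theorem \cite{Be83} states that such a manifold is a product of Calabi--Yau and hyperk\"ahler manifolds. We also recall from \cite{Be83} that the algebra of holomorphic forms on a hyperk\"ahler manifold is generated by the symplectic form.

\medskip
\noindent{\it Proof of Theorem \ref{fano}.}
Suppose that $Y$ exists. We begin as in \cite{OP20}. Since $w_2(X)=0$ and ${\rm Pic}(X)=H^2(X,\Z)$, we can write $K_X=2L$. The divisor $-L=L-K_X$ is ample, so Kodaira vanishing gives $H^i(X,L)=0$ both for $i<n$ and for $i>0$. By (\ref{RR}),
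$$\chi(\sO_Y)=\chi(X,L)=0.$$
Hence $h^i(\sO_Y)\ne0$ for some odd $i$. For $n=4$ this is impossible, since $h^3(\sO_Y)=h^1(\sO_Y)=0$ by Serre duality. For $n\geq 6$, the condition $b_2(Y)=1$ prevents $Y$ from being a non-trivial product. So $Y$ is hyperk\"ahler or Calabi--Yau of even dimension, and again $h^i(\sO_Y)=0$ for all odd $i$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{flat}.}
By (\ref{RR}) we have $\chi(\sO_Y)=\chi(\sO_X)=n+1>2$, so $Y$ is not Calabi--Yau, as observed in \cite{OP20}. It remains to exclude a splitting $Y=Y_1\times Y_2$ with $d_i=\dim Y_i>0$.

By \cite{Be83,Fu87}, we have $\int_Xx^{2n}=c\,q(x)^n$ on $H^2(X,\C)$, where $c>0$ and $q$ is a non-degenerate quadratic form. Its rank is $b_2(X)\ge3$, so $q$ is an irreducible polynomial. A splitting would give $H^2(Y,\C)=H^2(Y_1,\C)\oplus H^2(Y_2,\C)$ and
$$c\,q(x_1+x_2)^n=\binom{2n}{d_1}\int_{Y_1}x_1^{d_1}\cdot\int_{Y_2}x_2^{d_2}.$$
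By unique factorization, $\int_{Y_1}x_1^{d_1}$ is then a non-zero multiple of a positive power of $q$. Thus $q$ does not depend on $x_2$. Since $H^2(Y_2,\C)\neq0$, this contradicts the non-degeneracy of $q$. \qed

\end{document}
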